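\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\EE}{{\sf E}}
\newcommand{\TAP}{{\rm TAP}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bfg}{{\boldsymbol g}}
\newcommand{\bfm}{{\boldsymbol m}}
\newcommand{\bfh}{{\boldsymbol h}}
\newcommand{\Id}{\mathbf I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Macroscopic concavity of the TAP free energy]{A short proof of the macroscopic concavity of the TAP free energy in the SK model}
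\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gufler, Schertzer and Schmidt on the Hessian of the Thouless-Anderson-Palmer free energy at Bolthausen's iterates: its empirical spectral distribution converges, and the right edge of the limit is negative below the de Almeida-Thouless line and zero on it. We remove the dependence between magnetizations and disorder by sorting the spins, and we read off the edge from one algebraic identity. Neither the conditional law of the Hessian nor free probability is needed. The argument allows arbitrary dependence on the disorder and gives an explicit spectral gap.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\bfg=(g_{ij})_{i,j\le N}$ have independent standard Gaussian entries, and put $\bar\bfg=(\bfg+\bfg^T)/\sqrt2$. The Sherrington-Kirkpatrick (SK) model~\cite{sk} at inverse temperature $\beta>0$ in an external field $h\neq0$ has the Hamiltonian
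\begin{equation}
H_{\beta,h}(\sigma)=\frac{\beta}{\sqrt{2N}}\sum_{i,j=1}^N g_{ij}\sigma_i\sigma_j+h\sum_{i=1}^N\sigma_i,\qquad \sigma\in\{-1,1\}^N.
\end{equation}
We write $\bbP$ and $\E$ for the probability and expectation governing the disorder, and $\EE$ for the expectation over auxiliary scalar variables, such as a standard Gaussian $Z$. Let $q$ be the unique solution of $q=\EE\tanh^2(h+\beta\sqrt qZ)$. The condition of de Almeida and Thouless (AT)~\cite{AT} is
\begin{equation}\label{e:AT}
\alpha_{\rm AT}:=\beta^2\,\EE\cosh^{-4}(h+\beta\sqrt qZ)\le1.
\end{equation}

Thouless, Anderson and Palmer (TAP)~\cite{tap} describe the model through a function of the magnetizations $\bfm\in(-1,1)^N$,
\begin{equation}\label{e:TAP}
\TAP_N(\bfm)=\frac\beta{\sqrt N}\sum_{i<j}\bar g_{ij}m_im_j+h\sum_im_i
+\frac{\beta^2N}4\Big(1-\frac1N\sum_im_i^2\Big)^2-\sum_iI(m_i),
\end{equation}
where $I(x)=\frac{1+x}2\log(1+x)+\frac{1-x}2\log(1-x)$. We denote its Hessian by $\bs H(\bfm)$. Bolthausen~\cite{b1,b2} constructed iterates $\bfm^{(k)}$ which, under~\eqref{e:AT}, are approximate critical points of $\TAP_N$. We use the version of~\cite{b2}, defined in Section~\ref{s:B}, and set $\bs H^{(k)}=\bs H(\bfm^{(k)})$.

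For a real symmetric $N\times N$ matrix $\bs A$, let $\mu_{\bs A}=N^{-1}\sum_i\delta_{\lambda_i(\bs A)}$ be the empirical distribution of its eigenvalues. The main result of Gufler, Schertzer and Schmidt~\cite{GSS} characterizes the AT line through $\mu_{\bs H^{(k)}}$. We prove it in the following form.

\begin{teor}[cf.\ \cite{GSS}, Theorem 1.4]\label{t:main}
Let $\beta>0$ and $h\ne0$ satisfy~\eqref{e:AT}. There is a deterministic probability measure $\mu$ such that, for every $k\ge2$, $\mu_{\bs H^{(k)}}\to\mu$ weakly in probability as $N\to\infty$. If $\alpha_{\rm AT}<1$, then $\mu(t,\infty)=0$ for $t=-(1-\sqrt{\alpha_{\rm AT}})^2<0$. If $\alpha_{\rm AT}=1$, then $\sup\{t\in\R:\mu(t,\infty)>0\}=0$.
\end{teor}

As $\mu$ does not depend on $k$, this contains the statement in~\cite{GSS}, where the limit is taken in distribution, first in $N$ and then in $k$, and where $t<0$ is not specified.

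The proof in~\cite{GSS} diagonalizes the $N^2\times N^2$ conditional covariance of the disorder, and uses it to write $\bs H^{(k)}$ as the sum of a Gaussian matrix, an independent diagonal matrix and error terms. The limit is then identified as a free convolution. Its edge is found from Biane's description of the support~\cite{Biane,CDFF}, which has to be extended to an unbounded measure. We do without these steps. The only property of the iterates that we use is a law of large numbers for their coordinates (Lemma~\ref{l:LLN}), which reduces Theorem~\ref{t:main} to the next statement.

\begin{teor}\label{t:gen}
Let $\beta>0$, and let $\bfm_N\in(-1,1)^N$ be random vectors, depending on $\bfg$ in any way. Suppose that $N^{-1}\sum_i\delta_{m_{N,i}}$ converges weakly in probability to the law of a $(-1,1)$-valued variable $M$, and put $\alpha=\beta^2\EE(1-M^2)^2$. Then $\mu_{\bs H(\bfm_N)}$ converges weakly in probability to a probability measure $\mu$ determined by $\beta$ and the law of $M$, and
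\begin{equation}\label{e:edge}
\max\supp\mu\le-(1-\sqrt\alpha)^2,\qquad\text{with equality if }\alpha=1.
\end{equation}
\end{teor}

Here $\alpha<1$ is the first condition of Plefka~\cite{plefka}. The proof rests on two observations. First, once the diagonal of the Hessian is sorted, it is asymptotically deterministic. There are only $N!$ orderings, and for each of them the spectral distribution concentrates at speed $N^2$. A union bound therefore disposes of the dependence (Section~\ref{s:GOE}). Second, the Onsager term in~\eqref{e:TAP} completes a square in the equation for the Stieltjes transform of $\mu$. The resulting identity~\eqref{e:key} gives both parts of~\eqref{e:edge} (Section~\ref{s:proof}).

Several ingredients are due to others. Lemma~\ref{l:LLN} and the conditioning behind it are Bolthausen's~\cite{b2}. Equation~\eqref{e:Pastur} is Pastur's~\cite{pastur}, and its derivation for a deterministic diagonal by integration by parts is standard~\cite{PS}. We prove both, so that beyond the definition of the iterates only textbook facts on Gaussian vectors and Stieltjes transforms are assumed. Plefka~\cite{plefka2} argued from Pastur's equation, at a physical level of rigor, that the bulk spectrum has one sign on both sides of his condition. The idea of playing the speed $N^2$ against a union bound appears, with a net, in Subag's work on spherical models~\cite{subag}. Jekel, Sandhu and Shi~\cite{JSS} use free probability and concentration to control the SK matrix against all diagonal perturbations at once. For near-maximizers of the generalized TAP free energy without external field, Pei~\cite{Pei} obtains a Pastur law whose edge is nonpositive and vanishes exactly in the marginal case. Thus the phenomenon in Theorem~\ref{t:gen} is known in related settings. Our contribution is the short route through sorting and~\eqref{e:key}, together with the explicit gap.

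Like Theorem~1.4 of~\cite{GSS}, our statements concern the bulk of the spectrum. For results on extreme eigenvalues of TAP Hessians, see Theorems~1.2 and~1.5 of~\cite{GSS}, as well as~\cite{Celentano,Gayrard}.

\section{Bolthausen's iterates}\label{s:B}

Throughout, $|\cdot|$ is the Euclidean norm, $\mathbf 1$ is the vector of ones, and $\Id$ is the identity matrix. The iteration uses deterministic numbers $\gamma_1,\gamma_2,\ldots$, depending on $\beta$ and $h$, for which $\Gamma_k^2:=\sum_{s\le k}\gamma_s^2<q$ (see~\cite[Section~2]{b2}). Their values play no role here.

Start from $\bfm^{(1)}=\sqrt q\,\mathbf 1$ and $\bs Q_0=\Id$. Given $\bfm^{(1)},\ldots,\bfm^{(k)}$, let $\bs e_1,\ldots,\bs e_k$ be their Gram-Schmidt orthonormalization, which is a.s.\ defined for $N>k$ by~\cite[Lemma~5]{b2}. Set
\begin{equation}
\bs Q_k=\Id-\sum_{s=1}^k\bs e_s\bs e_s^T,\qquad \zeta^{(k)}=\bs Q_{k-1}\bar\bfg\bs e_k,
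\end{equation}
\begin{equation}\label{e:h}
\bfh^{(k+1)}=h\mathbf 1+\beta\sum_{s=1}^{k-1}\gamma_s\zeta^{(s)}+\beta\sqrt{q-\Gamma_{k-1}^2}\,\zeta^{(k)},\qquad
\bfm^{(k+1)}=\tanh(\bfh^{(k+1)}).
\end{equation}
These are the iterates of~\cite{b2,GSS}. Indeed, in the notation of~\cite{GSS} one has $\phi^{(k)}=\sqrt N\bs e_k$, and the update of the interaction matrix factors as $\bfg^{(k+1)}=(\Id-\bs e_k\bs e_k^T)\bfg^{(k)}(\Id-\bs e_k\bs e_k^T)$. Hence $\bfg^{(k)}=\bs Q_{k-1}\bfg\bs Q_{k-1}$ and $\bar\bfg^{(k)}\bs e_k=\zeta^{(k)}$.

The matrix $\bar\bfg$ is a GOE: it is symmetric, and its entries on and above the diagonal are independent centered Gaussians, of variance $2$ and $1$ respectively. This law is the same in every orthonormal basis, so we may speak of a GOE on a subspace.

\begin{lem}[cf.\ \cite{b2}, Lemma 14]\label{l:LLN}
For every $k\ge1$, the empirical distribution of the coordinates of $\bfh^{(k+1)}$ converges weakly in probability to the law of $h+\beta\sqrt qZ$.
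\end{lem}

\begin{proof}
Let $\mathcal F_s=\sigma(\zeta^{(1)},\ldots,\zeta^{(s)})$, so that $\bs e_s$ and $\bs Q_s$ are $\mathcal F_{s-1}$-measurable. Given $\mathcal F_{s-1}$, the matrix $\bs Q_{s-1}\bar\bfg\bs Q_{s-1}$ is a GOE on the range of $\bs Q_{s-1}$. This is clear for $s=1$. To pass from $s$ to $s+1$, write the matrix in an $\mathcal F_{s-1}$-measurable orthonormal basis of that range which begins with $\bs e_s$. Its first column is $\zeta^{(s)}$, and deleting the first row and column leaves $\bs Q_s\bar\bfg\bs Q_s$, a GOE independent of that column.

Let $\bs Y_1,\ldots,\bs Y_k$ be standard Gaussian vectors in $\R^N$, independent of each other and of $\bfg$, and put $\bs Z_s=\bs Q_s\zeta^{(s)}+(\Id-\bs Q_s)\bs Y_s$. Since $\zeta^{(s)}$ is the first column of a GOE, $\bs Z_s$ is standard Gaussian in $\R^N$ given $\mathcal F_{s-1}$ and $\bs Y_1,\ldots,\bs Y_{s-1}$. In particular, the $\bs Z_s$ are independent. Moreover,
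\begin{equation}
\E|\zeta^{(s)}-\bs Z_s|^2=\E(\bs e_s^T\zeta^{(s)})^2+\E|(\Id-\bs Q_s)\bs Y_s|^2=2+s.
\end{equation}
For bounded Lipschitz $f$, replacing each $\zeta^{(s)}$ by $\bs Z_s$ in~\eqref{e:h} therefore changes $N^{-1}\sum_if(h_i^{(k+1)})$ by $O(N^{-1/2})$ in $L_1(\bbP)$. After the replacement, the coordinates are independent copies of $h+\beta\sqrt qZ$, and the classical law of large numbers applies.
\end{proof}

\section{Gaussian orthogonal ensemble with a dependent diagonal}\label{s:GOE}

For $z$ in the upper half-plane $\C^+$, let $G_\mu(z)=\int(z-x)^{-1}\mu(\rmd x)$ be the Stieltjes transform of a measure $\mu$. For a symmetric matrix we abbreviate $G_{\bs A}(z)=G_{\mu_{\bs A}}(z)=N^{-1}\tr(z-\bs A)^{-1}$. We use three standard facts.
\begin{enumerate}
\item[(a)] If $f$ is a real $L$-Lipschitz function of a standard Gaussian vector, then $\bbP(|f-\E f|>t)\le2\rme^{-t^2/(2L^2)}$, see~\cite[Theorem~5.6]{BLM}.
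\item[(b)] As $y\downarrow0$, the measures $-\pi^{-1}\im G_\mu(x+\rmi y)\,\rmd x$ converge weakly to $\mu$, see~\cite[Theorem~2.4.3]{AGZ}.
\item[(c)] If $\mu_N$ are random probability measures, $\mu$ is a deterministic one, and $G_{\mu_N}(z)\to G_\mu(z)$ in probability for each $z\in\C^+$, then $\mu_N\to\mu$ weakly in probability, see~\cite[Theorem~2.4.4]{AGZ}.
\end{enumerate}
In this section $y=\im z$, and $C$ denotes constants depending only on $\beta$ and $z$. For a unit vector $\bs v$ and $t\in\R$, the resolvents of $\bs A$ and $\bs A+t\bs v\bs v^T$ have norm at most $1/y$. By the resolvent identity, their difference has rank at most one and norm at most $|t|/y^2$. Hence
\begin{equation}\label{e:rank}
|G_{\bs A+t\bs v\bs v^T}(z)-G_{\bs A}(z)|\le\frac CN\,(|t|\wedge1).
\end{equation}

\begin{lem}\label{l:GOE}
Let $\bs W=\beta N^{-1/2}\bar\bfg$. Let $\bs D$ be a random real diagonal matrix, depending on $\bfg$ in any way, such that $\mu_{\bs D}$ converges weakly in probability to a deterministic probability measure $\nu$. Then $G_{\bs W+\bs D}(z)\to G_\mu(z)$ in probability for each $z\in\C^+$, where $\mu$ is the unique probability measure with
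\begin{equation}\label{e:Pastur}
G_\mu(z)=G_\nu\big(z-\beta^2G_\mu(z)\big),\qquad z\in\C^+.
\end{equation}
\end{lem}

\begin{proof}
For each $N$, fix deterministic $a_1\le\cdots\le a_N$ whose empirical distribution tends to $\nu$, for instance quantiles of $\nu$. For a permutation $\pi$, let $\bs A_\pi=\diag(a_{\pi(i)})$, and write $\bs A=\diag(a_i)$. The mean $G_N(z):=\E G_{\bs W+\bs A_\pi}(z)$ does not depend on $\pi$, because the law of $\bs W$ is invariant under relabeling.

\emph{Sorting.} With $\bs R=(z-\bs W-\bs A_\pi)^{-1}$, the differential of $G_{\bs W+\bs A_\pi}(z)$ is $N^{-1}\tr(\bs R^2\,\rmd\bs W)$, and $\bs R^2$ has Frobenius norm at most $\sqrt N/y^2$. Thus $G_{\bs W+\bs A_\pi}(z)$ is a Lipschitz function of $\bfg$ with constant $\sqrt2\beta/(Ny^2)$. By~(a), applied to real and imaginary parts, for every $t>0$,
\begin{equation}\label{e:union}
\bbP\Big(\max_\pi|G_{\bs W+\bs A_\pi}(z)-G_N(z)|>t\Big)\le4\,N!\;\rme^{-t^2N^2/C}\longrightarrow0.
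\end{equation}
Let $d_1\le\cdots\le d_N$ be the sorted entries of $\bs D$, say $D_{ii}=d_{\tau(i)}$ for a random permutation $\tau$. Changing one entry at a time, we get from~\eqref{e:rank}
\begin{equation}
|G_{\bs W+\bs D}(z)-G_{\bs W+\bs A_\tau}(z)|\le\frac CN\sum_{i=1}^N|d_i-a_i|\wedge1
=C\int_0^1|d_{\lceil Nu\rceil}-a_{\lceil Nu\rceil}|\wedge1\;\rmd u.
\end{equation}
For almost every $u$, both $d_{\lceil Nu\rceil}$ and $a_{\lceil Nu\rceil}$ tend in probability to the $u$-quantile of $\nu$, so the integral tends to $0$ in $L_1(\bbP)$. With~\eqref{e:union}, this gives $G_{\bs W+\bs D}(z)-G_N(z)\to0$ in probability.

\emph{The mean.} Now let $\bs R=(z-\bs W-\bs A)^{-1}$. Gaussian integration by parts gives $\E W_{ij}R_{jl}=\beta^2N^{-1}\E(R_{jj}R_{il}+R_{ij}R_{jl})$. Inserting this into $(z-\bs A)\bs R=\Id+\bs W\bs R$, we obtain
\begin{equation}
(z-\beta^2G_N-\bs A)\,\E\bs R=\Id+\beta^2\,\E\big[(G_{\bs W+\bs A}-G_N)\bs R\big]+\frac{\beta^2}N\,\E\bs R^2.
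\end{equation}
The last two terms have norm at most $C/N$, since $\E|G_{\bs W+\bs A}-G_N|\le C/N$ by~(a). As $\im G_N<0$, the inverse of $z-\beta^2G_N-\bs A$ has norm at most $1/y$. We multiply by it and take the normalized trace:
\begin{equation}\label{e:approx}
\big|G_N(z)-G_{\bs A}\big(z-\beta^2G_N(z)\big)\big|\le C/N.
\end{equation}

The transforms $G_{\bs A}$ converge to $G_\nu$ and are $y^{-2}$-Lipschitz on $\{w:\im w\ge y\}$. By~\eqref{e:approx}, every vague limit point $\mu$ of $\E\mu_{\bs W+\bs A}$ therefore solves~\eqref{e:Pastur}. Since $|G_\mu(\rmi y)|\le1/y$, equation~\eqref{e:Pastur} and dominated convergence give $\mu(\R)=\lim_{y\to\infty}\rmi y\,G_\mu(\rmi y)=1$. Two solutions $\mu,\mu'$ satisfy $|G_\mu-G_{\mu'}|\le\beta^2y^{-2}|G_\mu-G_{\mu'}|$. Their transforms thus agree for $y>\beta$, hence on $\C^+$ by analyticity, and $\mu=\mu'$ by~(b). Helly's selection theorem now yields $G_N(z)\to G_\mu(z)$.
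\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:gen}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
Write $\bfm=\bfm_N$. Differentiating~\eqref{e:TAP} twice gives $\bs H(\bfm)=\bs W+\bs D+2\beta^2N^{-1}\bfm\bfm^T$, where $\bs D$ is diagonal with
\begin{equation}
D_{ii}=-\frac1{1-m_i^2}-\frac{\beta^2}N\sum_{j=1}^N(1-m_j^2)-W_{ii}.
\end{equation}
Put $X=1/(1-M^2)\ge1$. Since $\max_i|W_{ii}|\to0$ in probability, $\mu_{\bs D}$ converges weakly in probability to the law $\nu$ of $-X-\beta^2\EE X^{-1}$. By~\eqref{e:rank}, the rank-one term changes the Stieltjes transform by at most $C/N$. Hence Lemma~\ref{l:GOE} and~(c) give $\mu_{\bs H(\bfm)}\to\mu$. For this $\nu$, equation~\eqref{e:Pastur} is~\eqref{e:omega} below, so~\eqref{e:edge} follows from Lemma~\ref{l:edge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:LLN}, Theorem~\ref{t:gen} applies to $\bfm^{(k)}$ for every $k\ge2$, with $M=\tanh(h+\beta\sqrt qZ)$ and hence $\alpha=\alpha_{\rm AT}$.
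\end{proof}

\begin{lem}\label{l:edge}
Let $X\ge1$ be a real random variable and $\alpha=\beta^2\EE X^{-2}$. Let $\mu$ be a probability measure such that, for $z\in\C^+$,
\begin{equation}\label{e:omega}
G_\mu(z)=\EE\frac1{X+\omega},\qquad\text{where}\quad\omega=\omega(z):=z+\beta^2\EE\frac1X-\beta^2G_\mu(z).
\end{equation}
Then $\supp\mu\subset(-\infty,-(1-\sqrt\alpha)^2]$. If $\alpha=1$, then $0\in\supp\mu$.
\end{lem}

\begin{proof}
Note that $\im\omega=\im z+\beta^2|\im G_\mu(z)|>0$. By~\eqref{e:omega},
\begin{equation}\label{e:F}
z=F(\omega),\qquad\text{where}\quad F(w):=w-\beta^2\EE\Big(\frac1X-\frac1{X+w}\Big).
\end{equation}
We expand
\begin{equation}
\frac1X-\frac1{X+\omega}=\frac{\omega(X+\bar\omega)}{X|X+\omega|^2}
=\frac\omega{|X+\omega|^2}+X\Big|\frac1X-\frac1{X+\omega}\Big|^2,
\end{equation}
which turns~\eqref{e:F} into
\begin{equation}\label{e:key}
z=\theta\,\omega-\EE\bigg[X\Big|\frac\beta X-\frac\beta{X+\omega}\Big|^2\bigg],
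\qquad\text{where}\quad\theta=\theta(z):=1-\EE\Big|\frac\beta{X+\omega}\Big|^2.
\end{equation}
The imaginary part of~\eqref{e:key} says that $\theta=\im z/\im\omega>0$. In particular $|G_\mu|\le1/\beta$, by~\eqref{e:omega} and Cauchy-Schwarz, so $\omega$ is bounded on bounded sets. For the real part, $X\ge1$ and the triangle inequality in $L_2$ give
\begin{equation}\label{e:real}
\re z\le\theta\re\omega-\big(\sqrt\alpha-\sqrt{1-\theta}\,\big)^2.
\end{equation}

\emph{Upper bound.} Let $x\in\supp\mu$. There are $z_n\to x$ in $\C^+$ with $\theta(z_n)\to0$. Otherwise $\beta^2|\im G_\mu(z)|\le\im z/\theta=O(\im z)$ near $x$, and by~(b) a neighborhood of $x$ would carry no mass. Along $z_n$, inequality~\eqref{e:real} becomes $x\le-(\sqrt\alpha-1)^2$ in the limit.

\emph{The case $\alpha=1$.} Suppose that $0\notin\supp\mu$. Then $\omega$ extends analytically to a neighborhood of $0$, and $u:=\omega(0)$ is real. By~\eqref{e:real}, $\re\omega(\rmi y)\ge0$ for $y>0$, so $u\ge0$. Thus $F$ is analytic near $u$, and~\eqref{e:F} gives $F(u)=0$ and $F'(u)\omega'(0)=1$. So $u$ is a simple zero of $F$. But $\beta^2\EE X^{-2}=1$ implies
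\begin{equation}
F(w)=\beta^2w\,\EE\Big(\frac1{X^2}-\frac1{X(X+w)}\Big)=\beta^2w^2\,\EE\frac1{X^2(X+w)},
\end{equation}
whose only zero in $[0,\infty)$ is the double zero at $0$. This is a contradiction.
\end{proof}

\end{document}
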